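\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\av}[1]{\langle #1\rangle}

\title{No duality gap in the large-$N$ pion bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the primal (rule-in) and dual (rule-out) methods of the effective field theory bootstrap converge to the same bounds on large-$N$ chiral perturbation theory. This holds for every linear combination of Wilson coefficients, with positivity imposed at all energies and spins. On the primal side one may use either the standard maximally analytic ansatz or rational amplitudes with finitely many poles. On the dual side the fixed-$t$ null constraints suffice. Hence maximal analyticity, meromorphy and the fixed-$u$ sum rules cannot improve the limiting bounds. We also obtain an optimal functional that is real-analytic in the mass. For every bound not saturated by the two-derivative amplitude, it forces the extremal spectrum to be discrete, with finitely many states of each spin above any mass larger than the cutoff.
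\end{abstract}

\section{Introduction}

Below the mass $M$ of the lightest resonance, pions are described by an effective field theory (EFT) whose Wilson coefficients are left free by chiral symmetry. These coefficients are nevertheless restricted, because the ultra-violet completion has to be causal and unitary \cite{Adams}. Which values can a consistent amplitude actually realize?

The EFT bootstrap approaches this question from two sides. The dual method combines dispersive sum rules with null constraints from crossing symmetry, and it rules coefficients out \cite{CHVD,TWZ}. It was applied to large-$N$ chiral perturbation theory ($\chi$PT) in \cite{AR,FPRS}. The primal method imposes positivity on an explicit ansatz, and it rules coefficients in \cite{Paulos}. Li \cite{Li} cast the two methods as an infinite-dimensional semidefinite program (SDP), ran both for large-$N$ pions, and found agreement at the percent level. Similar agreement had been seen for scalars \cite{CFK}. More recently, Bocchia and Vichi \cite{BV} used a meromorphic ansatz to fill numerically almost all of a dual region obtained with an additional Regge assumption. A small sliver remains, at a place where the dual numerics converge slowly.

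However, this evidence does not show that the two limits coincide, and neither does the duality theory of SDP. The primal ansatz is analytic on a product of cut planes, while the dual method uses only the expansion of dispersion relations around the forward limit. The two programs are therefore not Lagrangian duals of each other. This mismatch is pointed out in \cite{Li}, and for the non-perturbative bootstrap in \cite{GS}. In addition, positivity has to hold for unbounded energy and spin, and solutions can lose spectral weight to infinite mass.

In this paper we prove that the gap closes. Theorem~\ref{thm:main} states that the primal ansatz of \cite{Li} and the dual method have the same limit for every objective. The same limit is reached by rational amplitudes, and by a dual problem that keeps only one of the two families of null constraints of \cite{AR}. Theorem~\ref{thm:spec} provides an optimal functional and shows that extremal spectra are discrete. Reading off spectra from the zeros of a functional is standard numerical practice \cite{EP,Li}. Its justification requires an optimal functional to exist in the infinite problem; see \cite{HL} for a recent discussion in the conformal bootstrap. We are not aware of an earlier proof of either theorem.

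The proof works in the variables $x=1/s$ and $y=1/t$. A bound that holds for the ansatz produces an antisymmetric kernel $\N(x,y)$, while the ordinary null constraints correspond to antisymmetric polynomials. We show that $\N$ is analytic on a star-shaped set, which lets us continue from polynomials to $\N$. The obstacle is the point $x=y=0$ of infinite energy. We remove it with a dilogarithmic regulator that preserves both crossing symmetry and positivity.

The paper is organized as follows. In section~\ref{sec:setup} we set up the two problems and state the results. In section~\ref{sec:kernel} we construct the kernel. In section~\ref{sec:gap} we prove that the gap closes and list the consequences. In section~\ref{sec:spec} we study extremal spectra, and we conclude in section~\ref{sec:sum}. Appendix~\ref{app} proves a classical positivity property of Legendre polynomials.

\section{The EFT bootstrap for large-$N$ $\chi$PT}\label{sec:setup}

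\subsection{Sum rules and null constraints}

We work in four dimensions and set $M=1$. At large $N$, pion scattering is determined by one function \cite{AR}
\begin{equation}
\M(s,t)=\M(t,s)=\sum_{m,n\ge0}c_{mn}s^mt^n ,\qquad c_{00}=0 .
\end{equation}
In the notation of \cite{Li}, $c_{10}=1/(2f_\pi^2)$, $\tilde g_2=c_{20}/c_{10}$ and $\tilde g_2'=c_{11}/c_{10}$. We label a state by its spin $J$ and its inverse squared mass $x\in(0,1]$. The once-subtracted fixed-$t$ dispersion relation reads
\begin{equation}\label{disp}
\M(s,t)-\M(0,t)=\int d\mu(x,J)\,\frac{s\,P_J(1+2xt)}{1-xs},\qquad d\mu=16(2J+1)\,{\rm Im}\,a_J(1/x)\,dx .
\end{equation}
We call $\M$ \emph{admissible} if \eqref{disp} holds near $s=t=0$ with $\mu\ge0$, and we write $\av{\cdots}$ for integration against $\mu$.

It is useful to trade $J$ for $j=xJ(J+1)$. Let $\Omega$ be the set of all pairs $(x,j)$ obtained in this way. Its closure $\Ob$ adds the half-line $x=0$, $j\ge0$, which describes infinitely heavy states at impact parameter $2\sqrt j$. Define
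\begin{equation}
b_n(x,j)=\frac1{n!^2}\prod_{i=0}^{n-1}\big(j-i(i+1)x\big),\qquad \PP(x,j;t)=\sum_{n\ge0}b_n(x,j)\,t^n .
\end{equation}
On $\Ob$ we have $0\le b_n\le j^n/n!^2$, so $\PP$ is continuous on $\Ob\times\mathbb C$. It equals $P_J(1+2xt)$ for $x>0$ and $I_0(2\sqrt{jt})$ for $x=0$. Expanding \eqref{disp} gives $c_{mn}=\av{x^{m-1}b_n}$ for $m\ge1$. Crossing then gives the fixed-$t$ null constraints
\begin{equation}\label{null}
\av{\X_{mn}}=0,\qquad \X_{mn}=x^{m-1}b_n-x^{n-1}b_m,\qquad m,n\ge1 .
\end{equation}

An \emph{objective} is a finite real combination $\ell(\M)=\sum_{m\ge1,n\ge0}\ell_{mn}c_{mn}$. We also write $\ell$ for the polynomial $\sum\ell_{mn}x^{m-1}b_n$, so that $\ell(\M)=\av\ell$. We want the infimum of $\ell(\M)$ with the normalization $c_{10}=\av1=1$.

\subsection{Dual problem set-up}

\begin{itemize}
\item \emph{Dual problem.} Let $d_k(\ell)$ be the supremum of all $\lambda$ such that $\ell-\lambda$, plus a linear combination of the $\X_{mn}$ with $m+n\le k$, is nonnegative on $\Omega$.
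\end{itemize}
This is the algorithm of \cite{CHVD,AR} with the fixed-$u$ sum rules omitted. The bounds $d_k$ increase with $k$, and we call their limit $d(\ell)$. Let $\mathcal D$ be the set of probability measures on $\Ob$ that have finite moments and obey all of \eqref{null}.

\begin{lemma}\label{lem:dual}
The limit $d(\ell)$ is finite and equals $\min_{\mu\in\mathcal D}\av\ell$. Every $\mu\in\mathcal D$ has $\av{\PP(x,j;t)}<\infty$ for $0\le t<1$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the cone of polynomials in $(x,j)$ that become nonnegative on $\Omega$ after adding finitely many multiples of the $\X_{mn}$. Then $d=\sup\{\lambda:\ell-\lambda\in\mathcal Q\}$. Since $\X_{12}=j(j-6x)/4$, we have
\[
6-j+\tfrac23\X_{12}=\tfrac16(j-6)^2+(1-x)j,\qquad 6-b_n=(6-j)+(1-x^{n-1})j-\X_{1n}.
\]
Thus $6-b_n\in\mathcal Q$ for all $n\ge1$. This gives $\av{b_n}\le6$ on $\mathcal D$, which proves the second claim.

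Every polynomial $g$ obeys $|g|\le C(1+b_n)$ on $\Omega$ for some $C$ and $n\geq1$, so $7C\pm g\in\mathcal Q$. Hence $1$ lies in the algebraic interior of $\mathcal Q$, and $d>-\infty$. Also $d<\infty$, because all $\X_{mn}$ vanish at $J=0$. The point $\ell-d$ is not in the algebraic interior. By the Hahn--Banach theorem there is a linear functional $E$, nonnegative on $\mathcal Q$, with $E(1)=1$ and $E(\ell)\le d$.

Haviland's theorem \cite{Hav} states that a linear functional which is nonnegative on all polynomials nonnegative on a closed set is integration against a positive measure on that set. So $E$ is given by some $\mu\in\mathcal D$. The inequality $\av\ell\ge d$ on $\mathcal D$ follows by integrating elements of $\mathcal Q$.
\end{proof}

\subsection{Primal problem set-up}

We use two families of amplitudes. Both have the form
\begin{equation}\label{ansatz}
\M=\int d\nu(x)\,\alpha(x)\Big(\frac{s}{1-xs}+\frac{t}{1-xt}\Big)+\iint d\nu(x)\,d\nu(y)\,\frac{\beta(x,y)\,st}{(1-xs)(1-yt)},
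\end{equation}
with real $\alpha$ and real symmetric $\beta$ of either sign.

The \emph{$\rho$-family} is the ansatz of \cite{Li}. It consists of the symmetric polynomials without constant term in $\rho_s=(1-\sqrt{1-s})/(1+\sqrt{1-s})$ and $\rho_t$. On the cut, $\rho_{1/x}=e^{i\varphi}$ with $\cos\varphi=2x-1$. Therefore
\begin{equation}
\rho_s^n=\frac2\pi\int_0^1dx\,w(x)\,U_{n-1}(2x-1)\,\frac s{1-xs},\qquad w(x)=\sqrt{x(1-x)},
\end{equation}
where $U_n$ are Chebyshev polynomials of the second kind. So this family is exactly \eqref{ansatz} with $d\nu=w\,dx$ and with $\alpha,\beta$ polynomials.

The \emph{pole family} is \eqref{ansatz} with $\nu$ the counting measure on a finite subset of $(0,1]$. These amplitudes are rational. Members with one or two masses appear in \cite{AR,FPRS}, and related amplitudes with many poles were studied in \cite{SV}.

To read off the partial waves, define
\begin{equation}
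f_J(x,y)=(2J+1)\frac{2x}{y^2}\,Q_J\Big(1+\frac{2x}y\Big),\qquad e(x,y)=\sum_{J\ge1}f_J=\frac1y-f_0=\int_0^1\frac{v\,dv}{x+vy}.
\end{equation}
For $x,y>0$ we have $f_J>0$ and $e\le1/(x+y)$. Heine's formula gives
\[
\frac t{1-yt}=-e(x,y)+\sum_{J\ge1}f_J(x,y)P_J(1+2xt).
\]
Hence \eqref{ansatz} obeys \eqref{disp} with $d\mu=\mu_J(x)\,d\nu(x)$, where
\begin{equation}\label{waves}
\mu_0(x)=\alpha(x)-\int d\nu(y)\,\beta\,e,\qquad \mu_J(x)=\int d\nu(y)\,\beta\,f_J\quad(J\ge1).
\end{equation}

\begin{itemize}
\item \emph{Primal problem.} Minimize $\ell(\M)$ subject to $c_{10}=1$ and $\mu_J(x)\ge0$ for all $J$ and $x$. Let $p_k^\rho(\ell)$ be the infimum over $\rho$-polynomials of degree at most $k$. Let $p_k^{\rm pole}(\ell)$ be the infimum over the pole family with at most $k$ masses.
\end{itemize}
Both sequences decrease with $k$. The measure of a normalized admissible amplitude lies in $\mathcal D$, so both are bounded below by $d(\ell)$. This is weak duality.

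\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
For every objective $\ell$,
\begin{equation}
\lim_{k\to\infty}p_k^\rho(\ell)=\lim_{k\to\infty}p_k^{\rm pole}(\ell)=\lim_{k\to\infty}d_k(\ell).
\end{equation}
Equivalently, for any finite list of ratios $c_{mn}/c_{10}$, the region allowed by the dual method is the closure of the region ruled in by either family.
\end{theorem}

The two formulations are equivalent because a closed convex set is determined by its linear bounds. In the next statement we take $\ell_{10}=0$, which only shifts the bound by a constant. Then $d(\ell)\le0$, with equality exactly when the two-derivative amplitude $s+t$ saturates the bound.

\begin{theorem}\label{thm:spec}
Let $\ell_{10}=0$ and $d=d(\ell)$. There are real-analytic functions $Y_J\ge0$ on $(0,1)$, one for each spin, such that $\lim_{x\to0}Y_J(x)=-d$ and
\begin{equation}\label{slack}
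\int_{0<x<1}Y_J(x)\,d\mu\le\av\ell-d\qquad\text{for all }\mu\in\mathcal D .
\end{equation}
If $d<0$, every $\mu\in\mathcal D$ that saturates the bound is purely atomic at finite mass. For each $J$ and each $\epsilon>0$, it has finitely many states of spin $J$ with $x\in(0,1-\epsilon]$.
\end{theorem}

\section{From a primal bound to an analytic kernel}\label{sec:kernel}

In this section and the next, $\ell$ is an objective that is nonnegative on all admissible members of one of the two families. Our goal is to show that $\av\ell\ge0$ on $\mathcal D$. Constants $C$ may change from line to line. Define
\begin{equation}
\begin{gathered}
L(x,y)=\sum\ell_{mn}x^{m-1}y^{n-1},\qquad \ell_0(x)=\sum_m\ell_{m0}x^{m-1},\\
K_0=L-\ell_0f_0,\qquad \Phi(x,y)=K_0(x,y)+K_0(y,x).
\end{gathered}
\end{equation}
The function $K_0$ is $\ell_0(x)e(x,y)$ plus a polynomial, so $|\Phi|\le C/(x+y)$ on $(0,1]^2$. From \eqref{ansatz} and \eqref{waves},
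\begin{equation}\label{ellM}
\ell(\M)=\int d\nu\,\ell_0\,\mu_0+\frac12\iint d\nu\,d\nu\,\beta\,\Phi .
\end{equation}

We will use the standard expansion
\begin{equation}\label{Qxi}
Q_J(z)=\frac{\sqrt\pi\,J!}{\Gamma(J+\frac32)}\,\xi^{J+1}\,{}_2F_1\big(\tfrac12,J+1;J+\tfrac32;\xi^2\big),\qquad z=\frac{\xi+\xi^{-1}}2,\quad|\xi|<1,
\end{equation}
whose coefficients are nonnegative. It gives $Q_J(z)/Q_J(z')\le(\xi/\xi')^{J+1}$ for $z>z'>1$. Consequently
\begin{equation}\label{ratio}
\frac{f_J(x,y)}{f_J(x,y')}\to0\quad\text{as }J\to\infty,\quad\text{locally uniformly in }x>0\text{ and }0<y<y' .
\end{equation}

\subsection{Reduction to finitely many masses}

\begin{lemma}\label{lem:finite}
We have $\ell_0\ge0$ on $[0,1]$. Moreover, let $A\subset(0,1)$ be finite, and let $\beta$ be a symmetric matrix on $A\times A$ with $\sum_{y\in A}\beta(x,y)f_J(x,y)\ge0$ for all $x\in A$ and $J\ge1$. Then $\sum_{x,y\in A}\beta\,\Phi\ge0$.
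\end{lemma}

\begin{proof}
In either family, taking $\beta=0$ and arbitrary $\alpha\ge0$ in \eqref{ellM} gives $\ell_0\ge0$. For the pole family the second claim follows by choosing $\alpha$ so that $\mu_0=0$.

Consider the $\rho$-family. Let $\beta_*$ be a continuous symmetric function on $[0,1]^2$ with
\begin{equation}\label{cont}
\int d\nu(y)\,\beta_*(x,y)f_J(x,y)\ge0\qquad(0<x<1,\ J\ge1).
\end{equation}
Approximate $\beta_*$ uniformly from above by a symmetric polynomial $\beta'$, which preserves \eqref{cont}. The function $\int d\nu(y)\beta'e$ is continuous on $[0,1]$, because $e\le1/y$. We can therefore choose a polynomial $\alpha$ with $0\le\mu_0\le\epsilon$. Passing to the limit in \eqref{ellM} gives $\iint d\nu\,d\nu\,\beta_*\Phi\ge0$.

Now we smear the matrix $\beta$. Take continuous, even functions $\phi,\psi\ge0$ with unit integral and small support around $0$, and set
\[
S(x,y)=\frac1{xy}\sum_{a,b\in A}\beta(a,b)\,\phi\Big(\frac12\log\frac{xy}{ab}\Big)\,\psi\Big(\log\frac{ay}{bx}\Big).
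\]
This function is symmetric and supported in a fixed square $[y_0,y_1]^2\subset(0,1)^2$. Fix $\phi$ and $\epsilon>0$. We claim that $\beta_*=S/(w(x)w(y))+\epsilon$ obeys \eqref{cont} once $\psi$ is narrow enough. Only $x\in[y_0,y_1]$ needs checking.

The integral $\int dy\,|S|$ is bounded uniformly in $x$ and $\psi$. So by \eqref{ratio} the term $\epsilon$ dominates for all $J\ge J_0$, with $J_0$ independent of $\psi$. For each $J<J_0$ we use that $f_J$ is homogeneous of degree $-1$. As $\psi$ shrinks,
\[
\int dy\,S\,f_J\ \longrightarrow\ \sum_{a\in A}\frac a{x^2}\,\phi\Big(\log\frac xa\Big)\sum_{b\in A}\beta(a,b)f_J(a,b)\ \ge0
\]
uniformly in $x$. This proves the claim.

Hence $\iint dx\,dy\,\big(S+\epsilon\,w(x)w(y)\big)\Phi\ge0$. We shrink $\psi$, then send $\epsilon\to0$, and finally shrink $\phi$.
\end{proof}

\subsection{The optimal kernel}

\begin{lemma}\label{lem:K}
There are numbers $Y_J(x)\ge0$, for $J\ge1$ and $0<x<1$, such that
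\begin{equation}\label{Keq}
K(x,y)=\sum_{J\ge1}Y_J(x)f_J(x,y)\quad\text{obeys}\quad K(x,y)+K(y,x)=\Phi(x,y)\quad\text{on }(0,1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a finite set $A$ and $\epsilon\le1$. By Lemma~\ref{lem:finite} and the bipolar theorem for cones of symmetric matrices, \eqref{Keq} can be solved on $A\times A$ up to an error $\epsilon$, with finitely many nonzero $Y_J(x)\geq0$. Put $Y_J(x)=0$ for $x\notin A$.

All terms are nonnegative, so $Y_J(x)\le(|\Phi(x,x)|+1)/f_J(x,x)$. By Tychonoff's theorem, the net indexed by $(A,\epsilon)$ has a pointwise convergent subnet. Given $x$ and $y$, pick $y'\in(y,1)$. Once $x,y'\in A$,
\[
\sum_{J>J_0}Y_J(x)f_J(x,y)\le\big(|\Phi(x,y')|+1\big)\sup_{J>J_0}\frac{f_J(x,y)}{f_J(x,y')} .
\]
By \eqref{ratio} this tail is uniformly small, so the limit passes through the sum.
\end{proof}

We put $Y_0=\ell_0$ and $\N=K-K_0$. Then
\begin{equation}\label{Ndef}
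\N(x,y)=-\N(y,x),\qquad L+\N=\sum_{J\ge0}Y_J(x)f_J(x,y).
\end{equation}

\subsection{Analyticity of the kernel}

From now on $\sigma=x+y$. For $x>0$ and complex $y\notin(-\infty,-x]$, define
\begin{equation}\label{rdef}
r(x,y)=\frac{2x|y|}{x+|\sigma|-|y|},\qquad\text{so that}\qquad\frac r{|y|}=\frac{r+2x}{x+|\sigma|}.
\end{equation}
The points $1+2x/y$ and $1+2x/r$ lie on the same ellipse with foci $\pm1$. Writing $\theta=\arg y$, the polar equation of that ellipse gives
\begin{equation}
r(x,y)\le R\iff|y|\le\varrho_R(x,\theta):=R-\frac{R^2\sin^2(\theta/2)}{x+R}.
\end{equation}
The radius $\varrho_R$ increases with $x$ and with $R$. We define
\begin{equation}
U=\{0<x<1,\ r(x,y)<1\},\qquad X_R=\{0\le x\le R,\ |y|\le\varrho_R(x,\theta)\}.
\end{equation}
The set $X_R$ is compact, and its slice at $x=0$ is a cardioid. For $R<1$, its part with $x>0$ lies in $U$. On $X_R$ away from the origin, $\sigma\notin(-\infty,0]$.

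\begin{lemma}\label{lem:an}
The kernel $\N$ extends to a real-analytic function on $U$ that is holomorphic in $y$ and obeys
\begin{equation}\label{Nbound}
|\N(x,y)|\le C\,\frac{x+r(x,y)}{(x+|\sigma|)^2}.
\end{equation}
For $R<1$ it extends continuously to $X_R$ minus the origin.
\end{lemma}

\begin{proof}
For $J\ge1$, $f_J$ is holomorphic in $y$ off $(-\infty,-x]$, including at $y=0$. By \eqref{Qxi}, $|f_J(x,y)|\le(r/|y|)^2f_J(x,r)$. Since $K(x,r)\le\Phi(x,r)\le C/(x+r)$, the series for $K$ converges locally uniformly in $y$, and $|K|\le C(r/|y|)^2/(x+r)$. The function $e$ obeys the same bound. So do polynomials, because $|y|\le r<1$. With \eqref{rdef} this gives \eqref{Nbound}.

For real $y\in(0,1)$, the function $\N(x,y)=-\N(y,x)$ is holomorphic in $x$ near $[0,1)$. By Vitali's theorem, $\N$ is then jointly continuous on $U$. By the same theorem, $\N(x,\cdot)$ converges as $x\to0$, locally uniformly on the open cardioid $0<|y|<\cos^2(\theta/2)$. This gives the continuous extension.

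Joint analyticity follows from Bernstein's argument for separately analytic functions (see \cite{Siciak}), which we recall. Given $(x_1,y_1)\in U$, choose a closed interval $I$ around $x_1$ and a domain $V$ containing $y_1$ and $[\frac14,\frac12]$, with $I\times\overline V\subset U$ compact. Expand $\N(\cdot,y)$ in Chebyshev polynomials on $I$. The coefficients $u_n(y)$ are holomorphic and uniformly bounded on $V$.

For $y\in[\frac14,\frac12]$, antisymmetry makes $\N(\cdot,y)$ holomorphic and uniformly bounded in a fixed complex neighbourhood of $I$. Thus $|u_n(y)|\le Cq^n$ there, with $q<1$. The two-constants theorem gives $|u_n(y)|\le Cq^{\omega n}$ near $y_1$, for some $\omega>0$. The Chebyshev series therefore converges in a neighbourhood of $(x_1,y_1)$ in $\mathbb C^2$.
\end{proof}

\begin{lemma}\label{lem:star}
For $\lambda,\delta>0$, we have $\lambda X_R=X_{\lambda R}$ and $X_R+(\delta,\delta)\subset X_{R+\delta}$.
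\end{lemma}

\begin{proof}
The first statement is homogeneity. For the second, increase $x$, $y$ and $R$ at unit speed. Points with $x>0$ and non-real $y$ are dense in $X_R$, so it suffices to treat those. With $c=\cos\theta$, the derivative of $|y|$ is $c$, and $\dot c=(1-c^2)/|y|\ge0$. Hence
\[
\dot\varrho_R=1-\frac{Rx}{(x+R)^2}(1-c)+\frac{R^2\,\dot c}{2(x+R)}\ \ge\ 1-\frac{1-c}4\ \ge\ c .
\]
So $\varrho_R-|y|$ does not decrease.
\end{proof}

\section{Closing the duality gap}\label{sec:gap}

\subsection{Kernels as functionals}

Fix $\mu\in\mathcal D$ and numbers $0<\gamma<R<1$. Let $\av{\cdots}_\gamma$ be the average over the image of $\mu$ under $(x,j)\mapsto(\gamma x,\gamma j)$. The null constraints are homogeneous, so they still hold. By Lemma~\ref{lem:dual},
\begin{equation}\label{fin}
\av{\PP(x,j;1/R)}_\gamma<\infty .
\end{equation}
For $0\le x\le R$, let $\Gamma_x$ be the counterclockwise curve $|y|=\varrho_R(x,\theta)$. For a function $G$ that is continuous on the union of these curves, define
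\begin{equation}
TG(x,j)=\frac1{2\pi i}\oint_{\Gamma_x}dy\;G(x,y)\,\PP(x,j;1/y).
\end{equation}
On an ellipse with foci $\pm1$, $|P_J|$ is largest on the real axis. Hence $|\PP(x,j;1/y)|\le\PP(x,j;1/R)$ on $\Gamma_x$, and by continuity this also holds at $x=0$, $y\neq0$. It follows that $TG$ is continuous on $\Ob\cap\{x\le R\}$. By \eqref{fin}, the map $G\mapsto\av{TG}_\gamma$ is integration against a finite complex measure on $X_R$.

For $x>0$, all the kernels we use are holomorphic inside $\Gamma_x$ except for at most a simple pole at $y=0$. Then $TG$ is the residue at $y=0$, and we also write it as $TG(x,J)$. In particular,
\begin{equation}
T(x^{m-1}y^{n-1})=x^{m-1}b_n,\qquad Tf_{J'}(x,J)=\delta_{JJ'} .
\end{equation}
The second identity follows from $Q_J(z)=\frac12\int_{-1}^1P_J(z')\,dz'/(z-z')$. We conclude that
\begin{align}
\av{TG}_\gamma&=0\qquad\text{for every antisymmetric polynomial }G,\label{polynull}\\
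T(L+\N)&=\ell+T\N=Y_J(x)\ge0\qquad\text{for }x>0 .\label{TY}
\end{align}
If \eqref{polynull} applied to $\N$, we would be done. But \eqref{Nbound} allows $\N$ to be singular at the origin, so we need a regulator.

\subsection{A regulator that preserves positivity}

We use a function of $\sigma=1/s+1/t$, whose level curves are those of interior dispersion relations \cite{HJS}. For $\sigma\notin(-\infty,0)$, set
\begin{equation}\label{hdef}
h(\sigma)=\int_0^\infty dv\,\log(1+v)\Big(\frac1v-\frac1{v+\sigma}\Big)=\frac{\pi^2}6-{\rm Li}_2(1-\sigma),\qquad\chi_\delta(\sigma)=\Big(\frac{h(\sigma/\delta)}{h(1/\delta)}\Big)^3 .
\end{equation}
We have $h'(\sigma)=\log\sigma/(\sigma-1)$. Therefore $h=O(|\sigma\log\sigma|)$ as $\sigma\to0$ and $h=\frac12\log^2\sigma+O(1)$ as $\sigma\to\infty$, uniformly up to the cut. As $\delta\to0$, $\chi_\delta$ stays uniformly bounded on $|\sigma|\le3$. It tends to $1$ there, uniformly outside any neighbourhood of $\sigma=0$.

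\begin{lemma}\label{lem:pos}
Fix $x,\delta>0$. Let $g(y)$ have at most a simple pole at $y=0$, and suppose $Tg(x,J)\ge0$ for all $J\ge0$. Then $h(\sigma/\delta)\,g(y)$ has the same property.
\end{lemma}

\begin{proof}
Put $z=1+2x/y$. In \eqref{hdef}, rescale $v\to v/\delta$ and substitute $z'=1-2x/(x+v)$. This gives
\[
h(\sigma/\delta)=h(x/\delta)+\int_{-1}^1\frac{\eta(z')\,dz'}{z-z'},\qquad\eta(z')=\log\Big(1+\frac x\delta\,\frac{1+z'}{1-z'}\Big).
\]
With $q=(\delta-x)/(\delta+x)\in(-1,1)$,
\[
\eta(z')=\log(1+x/\delta)+\sum_{n\ge1}\frac{1-q^n}n\,z'^n .
\]
These coefficients are nonnegative, and so are the Legendre coefficients of $z'^n$. Hence $\int_{-1}^1\eta P_n\,dz'\ge0$ for all $n$.

At large $z$ we have $h(\sigma/\delta)P_J(z)=\Pi_J(z)+O(1/z)$, with the polynomial
\[
\Pi_J(z)=h(x/\delta)P_J(z)+\int_{-1}^1dz'\,\eta(z')\,\frac{P_J(z)-P_J(z')}{z-z'} .
\]
By appendix~\ref{app}, the divided difference is a nonnegative combination of the products $P_m(z)P_n(z')$. So $\Pi_J=\sum_m\pi_{Jm}P_m$ with $\pi_{Jm}\ge0$. The remainder is $O(y)$ and does not contribute to the residue against $g$. Thus $T(hg)(x,J)=\sum_m\pi_{Jm}\,Tg(x,m)\ge0$.
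\end{proof}

This lemma is closely related to the positive expansion of a product of AdS propagators \cite{FK}. Applying it three times to \eqref{TY} gives
\begin{equation}\label{regpos}
T\big(\chi_\delta(L+\N)\big)\ge0\qquad\text{on }\Ob\cap\{x\le R\}.
\end{equation}
The extension to $x=0$ is by continuity, which holds for the following reasons. By Lemma~\ref{lem:an}, $\chi_\delta\N$ is $O(|\sigma|\,|\log\sigma|^3)$ near the origin, so it is continuous on all of $X_R$. On $\Gamma_x$, \eqref{rdef} gives $|y|\ge|\sigma|/3$, so $\chi_\delta L$ is continuous on the union of the curves.

\subsection{The regulated kernel is a null constraint}

\begin{lemma}\label{lem:null}
For every $\delta>0$, $\av{T(\chi_\delta\N)}_\gamma=0$.
\end{lemma}

\begin{proof}
Let $G=\chi_\delta\N$. For $0\le\lambda\le1$ define
\[
G_\lambda(x,y)=G\big(\lambda x+(1-\lambda)R/2,\ \lambda y+(1-\lambda)R/2\big),\qquad F(\lambda)=\av{TG_\lambda}_\gamma .
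\]
By Lemma~\ref{lem:star}, the argument of $G$ stays in $X_R$ when $(x,y)\in X_R$. Since $G$ is uniformly continuous there, $F$ is continuous on $[0,1]$.

For $\lambda\le\lambda_1<1$, the argument stays in the compact set $X_R\cap\{x\ge(1-\lambda_1)R/2\}$. This set lies in $U$, where $G$ is real-analytic. So $F$ is real-analytic on $[0,1)$.

Each derivative $\partial_\lambda^kG_\lambda$ at $\lambda=0$ is proportional to a homogeneous term in the Taylor series of $G$ at $(R/2,R/2)$. That term is an antisymmetric polynomial in $x$ and $y$. By \eqref{polynull}, all derivatives of $F$ vanish at $0$. Hence $F\equiv0$, and in particular $F(1)=0$.
\end{proof}

\subsection{Removing the regulator}

It remains to study the explicit function $B_\delta=T(\chi_\delta L)$. For $x>0$, deform $\Gamma_x$ outwards to the circle $|y|=2$, wrapping the cut $y=-x-v$ with $0<v<2-x$.

On the circle, $\chi_\delta\to1$ uniformly. So this contribution tends to $\ell(x,j)$, and it is bounded by $C\,\PP(x,j;\frac12)$.

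On the cut, $|L|\le C/(x+v)$ and $|\PP|\le1$. We also have $|{\rm Im}\,h^3|\le3|h|^2|{\rm Im}\,h|$ and ${\rm Im}\,h(-v+i0)=\pi\log(1+v)$. The cut contribution is therefore at most
\begin{equation}\label{cut}
C\int_0^2d\omega_\delta(v)\,\frac v{x+v}\,\Big|\PP\Big(x,j;\frac{-1}{x+v}\Big)\Big|,\qquad d\omega_\delta=\frac{\log(1+v/\delta)}{h(1/\delta)}\,\frac{dv}v .
\end{equation}
By continuity these estimates also hold at $x=0$.

As $\delta\to0$, the total mass of $\omega_\delta$ stays bounded, while its mass on any $[v_0,2]$ with $v_0>0$ tends to zero. The integrand in \eqref{cut} is at most $1$. It tends to zero as $v\to0$ if $x>0$. It also does so if $x=0$ and $j>0$, where it equals $|J_0(2\sqrt{j/v})|$. Thus $B_\delta\to\ell$ everywhere except possibly at $(x,j)=(0,0)$.

At that point we use $B_\delta(x,0)=\ell_0(x)\chi_\delta(x)$. It gives $B_\delta(0,0)=0$, whereas $\ell(0,0)=\ell_0(0)\ge0$ by Lemma~\ref{lem:finite}. By \eqref{fin}, dominated convergence and Lemma~\ref{lem:null},
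\begin{equation}
\lim_{\delta\to0}\av{T\big(\chi_\delta(L+\N)\big)}_\gamma=\lim_{\delta\to0}\av{B_\delta}_\gamma\le\av\ell_\gamma .
\end{equation}
The integrand on the left is nonnegative by \eqref{regpos}, and it tends to $Y_J(x)$ for $x>0$. Fatou's lemma gives
\[
\int_{x>0}Y_J(\gamma x)\,d\mu\le\av\ell_\gamma .
\]

By \eqref{TY}, $Y_J(x)$ is a polynomial plus a finite combination of the functions $x^{k+1}\partial_y^k\N(x,0)$. So it is real-analytic on $(0,1)$. We let $\gamma\to1$ and use Fatou's lemma again, with the result
\begin{equation}\label{final}
0\le\int_{0<x<1}Y_J(x)\,d\mu\le\av\ell\qquad\text{for all }\mu\in\mathcal D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ now be any objective, and let $p$ be the limit of its primal bounds in either family. By weak duality $p\ge d(\ell)>-\infty$. The objective $\ell-p\,c_{10}$ is nonnegative on the admissible members of that family. Then \eqref{final} gives $\av\ell\ge p$ on $\mathcal D$, and Lemma~\ref{lem:dual} gives $d(\ell)\ge p$.
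\end{proof}

\subsection{Which assumptions do the bounds depend on?}

Consider any class of admissible amplitudes that contains the admissible members of one of the two families. Its optimal bound lies between the dual and primal limits, so it equals $d(\ell)$. This has three consequences.

\begin{itemize}
\item \emph{Maximal analyticity and meromorphy give no stronger bounds.} This settles the question about maximal analyticity raised in \cite{Li}. It also shows that allowing cuts, as the dual method does, loses nothing relative to a spectrum of isolated poles.

\item \emph{The Regge intercept is irrelevant in the range $0\le J_0<1$.} The $\rho$-family is bounded at infinity. So the classes of amplitudes growing at most like $s^{J_0}$ all have the same bounds. This agrees with the numerical test in \cite{Li}.

\item \emph{Further sum rules can only speed up convergence.} The $\rho$-family obeys the fixed-$u$ sum rules of \cite{AR} and the crossing symmetric sum rules of \cite{Li}. Adding them to \eqref{null} can raise $d_k$ at finite $k$, but it leaves the limit unchanged.
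\end{itemize}

The Skyrme bound $\tilde g_2'\le4\tilde g_2$ illustrates the last point. For $\ell=4c_{20}-c_{11}$ one may take
\begin{equation}
\N=\frac{y-x}{y+x},\qquad T\N=j-2x+2x(-1)^J,\qquad Y_J=2x\big(1+(-1)^J\big).
\end{equation}
The function $T\N$ is the lowest fixed-$u$ null constraint, from which this bound is usually derived \cite{AR,FPRS}. It is not a finite combination of the $\X_{mn}$. Nevertheless, by Theorem~\ref{thm:main}, finitely many $\X_{mn}$ prove $\tilde g_2'\le4\tilde g_2+\epsilon$ for any $\epsilon>0$.

\section{Extremal spectra}\label{sec:spec}

We now prove Theorem~\ref{thm:spec}. Apply sections~\ref{sec:kernel} and \ref{sec:gap} to the objective $\ell-d\,c_{10}$. This gives real-analytic functions $Y_J=\ell-d+T\N\ge0$, and \eqref{final} becomes \eqref{slack}. At fixed $J$ we have $\ell\to\ell_{10}=0$ as $x\to0$. So the claimed limit of $Y_J$ follows from the next lemma.

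\begin{lemma}
For each fixed $J$, $T\N(x,J)\to0$ as $x\to0$.
\end{lemma}

\begin{proof}
Let $\N_\epsilon(x,y)=\epsilon\,\N(\epsilon x,\epsilon y)$, so that $T\N(\epsilon,J)=T\N_\epsilon(1,J)$ as residues at $y=0$. The bound \eqref{Nbound} is invariant under this rescaling. Cauchy's estimate and antisymmetry bound both first derivatives of $\N_\epsilon$ on compact subsets of the quadrant $x,y>0$.

By the theorems of Arzel\`a--Ascoli and Vitali, every sequence $\epsilon\to0$ has a subsequence along which $\N_\epsilon$ converges. The convergence is locally uniform in $y\notin(-\infty,-x]$ for each $x>0$. The limit $\N_\infty$ is continuous, antisymmetric on the quadrant, holomorphic in $y$, and obeys \eqref{Nbound}. It suffices to show that $\N_\infty=0$.

For $\zeta\notin(-\infty,-1]$, let $n(\tau,\zeta)$ be the value of $\sigma\N_\infty$ at $x=e^\tau$, $y=\zeta x$. By \eqref{Nbound} it is bounded in $\tau$, locally uniformly in $\zeta$. For $|\zeta|\le1$, \eqref{rdef} gives $r\le2x^2/|\sigma|$, and hence $|n|\le2C$ uniformly. For real $a$ define
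\[
H_a(\zeta)=\int_{-\infty}^\infty d\tau\,\exp\big[-(\tau+\log(1+\zeta)-a)^2\big]\,n(\tau,\zeta).
\]
This function is holomorphic off $(-\infty,-1]$. It is bounded for $|\zeta|\le1$, $\zeta\ne-1$, since $|\arg(1+\zeta)|\le\pi/2$ there.

For $\zeta>0$, $H_a$ is a Gaussian average of $\sigma\N_\infty$ over $\log\sigma$ along the ray $y=\zeta x$. Antisymmetry then gives $H_a(1/\zeta)=-H_a(\zeta)$. This relation continues $H_a$ to a bounded holomorphic function on the Riemann sphere minus $\zeta=-1$. So $H_a$ is constant, and it vanishes because $H_a(1)=0$. Convolution with a Gaussian is injective on bounded continuous functions. Therefore $\N_\infty=0$ on the quadrant, and by analyticity in $y$ everywhere.
\end{proof}

Suppose now that $d<0$. Each $Y_J$ is real-analytic and has a positive limit at $x=0$, so it has finitely many zeros in $(0,1-\epsilon]$. If $\av\ell=d$, then \eqref{slack} confines the part of $\mu$ with $0<x<1$ to these zeros. The part at $x=1$ is atomic because spin is discrete. This completes the proof of Theorem~\ref{thm:spec}.\qed

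\medskip
The theorem covers, for example, every boundary point in the $(\tilde g_2,\tilde g_2')$ plane that has a supporting line missing the origin. It still allows weight at infinite mass, and accumulation of states at the cutoff.

It also says how to read primal solutions. Take a compact range of masses above the cutoff on which $Y_J$ has no zero. By \eqref{slack}, the spin-$J$ weight of a primal solution in that range is at most a constant times the remaining gap $\av\ell-d$. So when $d<0$, no continuum at finite mass survives as the primal bound converges.

\section{Summary}\label{sec:sum}

We proved that the large-$N$ pion bootstrap has no duality gap. The convergence observed in \cite{Li} is exact for all Wilson coefficients. It persists if the primal ansatz is replaced by rational amplitudes, and if the dual problem is reduced to the fixed-$t$ null constraints. We also showed that an optimal functional exists, is real-analytic in the mass, and makes extremal spectra discrete whenever the amplitude $s+t$ does not saturate the bound.

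Several questions remain open. The proof gives no rate of convergence and no closed form for the allowed region. Our rational amplitudes generally have infinitely many spins at each mass, so the theorem does not say what happens when residues must be polynomials, as in \cite{BV}. It also does not cover additional spectral assumptions or the upper bound of unitarity. Finally, Lemma~\ref{lem:pos} uses four dimensions and the absence of a $u$-channel cut. A different regulator would be needed for higher dimensions or for fully crossing symmetric amplitudes.

\appendix
\section{Divided differences of Legendre polynomials}\label{app}

We show that
\begin{equation}
\frac{P_J(z)-P_J(z')}{z-z'}=\sum_{m,n}d_{Jmn}P_m(z)P_n(z'),\qquad d_{Jmn}\ge0 .
\end{equation}
This is equivalent to the known positivity of the Legendre expansion of associated Legendre polynomials \cite{BD}. The short proof below follows the recurrence method of Askey \cite{Askey}.

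The monic Legendre polynomials obey $z\hat P_n=\hat P_{n+1}+\kappa_n\hat P_{n-1}$, where $\kappa_n=n^2/(4n^2-1)$ is positive and decreasing for $n\ge1$. Fix $m$ and write
\[
W_J(z')=\int_{-1}^1dz\,P_m(z)\,\frac{\hat P_J(z)-\hat P_J(z')}{z-z'}=\sum_{n\ge0}u_{J,n}\hat P_n(z').
\]
We need $u_{J,n}\ge0$. We have $W_J=0$ for $J\le m$, while $W_{m+1}$ is a positive constant. For $J>m$, orthogonality gives $W_{J+1}=z'W_J-\kappa_JW_{J-1}$, that is,
\[
u_{J+1,n}=u_{J,n-1}+\kappa_{n+1}u_{J,n+1}-\kappa_Ju_{J-1,n},\qquad u_{J,-1}=0 .
\]
In terms of $v_{J,n}=u_{J,n}-u_{J-1,n-1}$, this becomes
\[
v_{J+1,n}=\kappa_{n+1}v_{J,n+1}+(\kappa_{n+1}-\kappa_J)\,u_{J-1,n}.
\]
The coefficient $u_{J-1,n}$ vanishes unless $n+1<J$, and in that case $\kappa_{n+1}>\kappa_J$. Starting from $v_{m+1,n}=u_{m+1,n}\ge0$, induction on $J$ gives $v_{J,n}\ge0$ and $u_{J,n}\ge0$.

\end{document}
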